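\documentclass{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On Hankel Determinants of Eta Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hankel determinants formed from the derivatives of the alternating zeta function at a point. Matiyasevich found that certain quotients of such determinants are extremely close to~1, and conjectured that they tend to~1 outside a countable set of points. We prove convergence at every complex point and determine its rate, which is governed by the first zero of the Bessel function~$Y_0$. Three companion conjectures follow as well. The proof combines a contour integral representation with a matrix form of the method of steepest descent.
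\end{abstract}

\keywords{Alternating zeta function, Hankel determinants, steepest descent, non-Hermitian orthogonal polynomials}

\maketitle

\section*{Introduction}

Like the Riemann zeta function, the entire function
\[
\eta(s)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n^s}=(1-2^{1-s})\zeta(s)
\]
satisfies no algebraic differential equation~\cite{Os}. Computations of Matiyasevich~\cite{Ma23,Ma25} indicate that it comes remarkably close to satisfying some. Put
\begin{equation}\label{defS}
\Delta_N^{(l)}(a)=\det\bigl(\eta^{(l+j+k)}(a)\bigr)_{0\le j,k<N},
\qquad
S_N(a)=\frac{\Delta_N^{(0)}(a)}{\Delta_{N-1}^{(2)}(a)}.
\end{equation}
Conjecture~6.1 of~\cite{Ma25} states that $S_N(a)\to1$ for all but countably many $a\in\C$. We prove this with no exceptions. More precisely, Theorem~\ref{main} in Section~\ref{conv-sec} gives
\begin{equation}\label{rate}
|S_N(a)-1|=\varepsilon_N\,N^{1-\Re a}\,e^{\O((\log\log N)^2)},
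\end{equation}
locally uniformly in~$a$, where
\begin{equation}\label{eps}
\varepsilon_N:=\exp\left(-2\int_0^N\arsinh\frac{\log\kappa x}{c}\,dx\right)
=\left(\frac{c}{2\log N}\right)^{2N}e^{\O(N/\log N)}.
\end{equation}
Here $c=0.8935\ldots$ is the first positive zero of the Bessel function $Y_0$, and $\kappa=J_0(c)=0.8101\ldots$.

Three comments place this result. \emph{First}, the quotient in~\eqref{defS} equals~1 exactly for a Dirichlet polynomial with $N$ nonzero terms and constant term~1. This does not explain the conjecture, because the denominator for $\eta$ is an oscillating entire function of~$a$. Its zeros might, for all one knows, become dense as $N$ grows. The main task is to show that they leave every compact set.

\emph{Second}, the paper~\cite{Ma25} also makes conjectures on determinants with missing rows and columns, and on recovering one derivative from the others. We prove these (Conjectures~7.1, 7.2 and~8.3) too. As far as we know, the evidence for all four statements has until now been purely numerical.

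\emph{Third}, Hankel determinants of zeta \emph{values} have been studied by Monien~\cite{Mo} and by Haynes and Zudilin~\cite{HZ}, where the underlying measure is positive. Ours has alternating complex weights, so the problem belongs to the theory of non-Hermitian orthogonality developed by Gonchar and Rakhmanov~\cite{GR} and Aptekarev~\cite{Ap}. Our tools are Lindel\"of's integral for alternating series~\cite{Li}, the Riemann--Hilbert problem of Fokas, Its and Kitaev~\cite{FIK}, and the steepest-descent method of Deift and Zhou~\cite{DZ} in the form of~\cite{De,DKMVZ}. The normalizing function is built by averaging over a family of arcs, an idea familiar from~\cite{KV}.

Section~\ref{int-sec} gives the integral representation. Section~\ref{phase-sec} constructs the phase, and Section~\ref{sd-sec} carries out the steepest-descent analysis. Estimate~\eqref{rate} is derived in Section~\ref{conv-sec} and the companion conjectures in Section~\ref{minor-sec}. Section~\ref{concl-sec} says what remains open.

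Throughout, $a$ ranges over a fixed compact set and $N$ is large. Implied constants may depend on that set and on the other fixed parameters.

\section{The integral representation}\label{int-sec}

Let $u_0=\log\frac32$, and let $\Gamma$ be the boundary of the half-strip $\Re u>u_0$, $|\Im u|<c$. We orient it from $+\infty-ic$ to $+\infty+ic$, so that its left side, marked~$+$, is the exterior. For $k\in\mathbb Z$, define the entire functions of $a$
\[
\mu_k=\frac1{2\pi i}\int_\Gamma u^k\,\frac{\pi e^{(1-a)u}}{\sin(\pi e^u)}\,du .
\]
For $\Re a>1$, the residues at $u=\log n$, $n\ge2$, give $\mu_0=\eta(a)-1$. By continuation and differentiation,
\begin{equation}\label{mom}
(-1)^k\eta^{(k)}(a)=\mu_k+\delta_{k,0}\qquad(k\ge0,\ a\in\C).
\end{equation}
Fix an integer $l$, possibly negative, and put
\[
W(u)=\frac{\pi u^le^{(1-a)u}}{\sin(\pi e^u)},\qquad
\Lambda[p]=\frac1{2\pi i}\int_\Gamma pW\,du .
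\]
Note that $1/W$ is analytic in the half-strip. Let $\mathbf H_N=(\mu_{l+j+k})_{0\le j,k<N}$ and $H_N=\det\mathbf H_N$.

Write $\sigma=\operatorname{diag}(1,-1)$. Following~\cite{FIK}, we seek a $2\times2$ matrix $Y$, analytic off~$\Gamma$, such that
\begin{equation}\label{RH}
Y_+=Y_-\mat1W01\ \text{ on }\Gamma,\qquad
Y=\Bigl(I+\frac Bu+\O(u^{-2})\Bigr)u^{N\sigma}\quad(u\to\infty)
\end{equation}
for some constant matrix~$B$. Boundary values are taken in the usual local $L^2$ sense.

\begin{lemma}\label{fik}
If \eqref{RH} has a solution, then $H_N\ne0$ and $B_{12}B_{21}=H_{N+1}H_{N-1}/H_N^2$. Moreover,
\begin{equation}\label{kernel}
K(u,v):=\sum_{0\le j,k<N}(\mathbf H_N^{-1})_{jk}\,u^jv^k
=\frac{Y_{11}(u)Y_{21}(v)-Y_{21}(u)Y_{11}(v)}{v-u}.
\end{equation}
\end{lemma}

\begin{proof}
By Liouville's theorem, $\det Y=1$ and the solution is unique. The first column has no jump, so $Y_{11}$ is a monic polynomial of degree $N$ and $Y_{21}$ is a polynomial of degree less than~$N$. Plemelj's formula gives $Y_{j2}(u)=\Lambda_v[Y_{j1}(v)/(v-u)]$. Expanding at infinity, we find
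\[
\Lambda[u^kY_{11}]=0,\qquad \Lambda[u^kY_{21}]=-\delta_{k,N-1}\qquad(0\le k<N).
\]
If $H_N$ vanished, some nonzero polynomial of degree less than $N$ would be orthogonal to all such polynomials. Adding it to $Y_{11}$, with the corresponding change in $Y_{12}$, would contradict uniqueness. Cramer's rule now gives $B_{12}=-H_{N+1}/H_N$ and $B_{21}=-H_{N-1}/H_N$.

For $\deg p<N$, write $p(v)=p(u)+(v-u)p_1(v)$. Multiply by the right side of~\eqref{kernel} and apply~$\Lambda_v$. The term with $p_1$ vanishes by orthogonality, and the other gives $p(u)\det Y(u)=p(u)$. This reproducing property characterizes~$K$.
\end{proof}

\section{The phase function}\label{phase-sec}

On the plane cut along $i(-\infty,c]$, define, with the principal branch,
\[
A(z)=\arcosh\frac z{ic},\qquad
\varphi(z)=-2\int_{ic}^z e^{z-w}A(w)\,dw .
\]
For $\Re z>0$ we have $A(z)=\arsinh(z/c)-i\pi/2$. Taking real parts in $z=ic\cosh A$ shows that
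\begin{equation}\label{reA}
\Re A(z)\ge\arsinh(|\Re z|/c).
\end{equation}

\begin{lemma}\label{philem}
For $\Re z\ge1$,
\begin{equation}\label{phiinf}
\varphi(z)=i\pi\kappa e^z+2\log z+\O(1).
\end{equation}
For $s>0$ and $0\le y<c$,
\begin{align}
\Re\varphi(ic+s)&\le-2e^s\int_0^se^{-t}\arsinh(t/c)\,dt<0,\label{right}\\
\Re\varphi(iy+0)&=2\int_y^c\cos(t-y)\arccos(t/c)\,dt>0.\label{down}
\end{align}
Near $ic$, with the last factor analytic,
\begin{equation}\label{philoc}
\varphi(z)=-\tfrac43\sqrt{2/c}\;e^{-i\pi/4}(z-ic)^{3/2}\bigl(1+\O(z-ic)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Integrate by parts, then deform the path so that it passes through~$0$. The classical integrals for $J_0$ and $Y_0$ \cite[10.9.1, 10.9.7]{DLMF} give
\begin{align*}
\int_{ic}^{ic+\infty}e^{-w}A(w)\,dw
&=-i\int_0^{\pi/2}e^{-ic\sin t}\,dt+\int_0^\infty e^{-c\sinh t}\,dt\\
&=-\frac\pi2\bigl(Y_0(c)+iJ_0(c)\bigr)=-\frac{i\pi\kappa}2 .
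\end{align*}
This is the identity that dictates the choice of~$c$. It yields
\[
\varphi(z)=i\pi\kappa e^z+2\int_0^\infty e^{-t}A(z+t)\,dt\qquad(\Re z>0),
\]
whence~\eqref{phiinf}. Inequality~\eqref{right} follows from~\eqref{reA}. For~\eqref{down}, use $A(it+0)=-i\arccos(t/c)$ and $c<\pi/2$. Finally, $A(z)=\sqrt{2(z-ic)/(ic)}\,(1+\O(z-ic))$ gives~\eqref{philoc}.
\end{proof}

We now introduce the scale of the problem:
\[
\lambda_0=\frac3{2\kappa},\qquad\lambda=N+\lambda_0,\qquad b=\log(\kappa\lambda),\qquad\beta=b+ic .
\]
The points $\beta$ and $\bar\beta$ of $\Gamma$ play the role of saddle points. Let $\Sigma_t$ be the part of $\Gamma$ where $\Re u\le t$, and let $\Omega_t$ be the part of the half-strip where $\Re u<t$. Write $\Sigma=\Sigma_b$ and $\Omega=\Omega_b$. Three sides of the rectangle $\Omega$ form~$\Sigma$. The fourth is the segment $L$ from $\bar\beta$ to~$\beta$. Let $U$ and $U^*$ be the discs of a small fixed radius about $\beta$ and~$\bar\beta$.

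\begin{lemma}\label{Flem}
There is a function $F$, analytic off $\Sigma$, with $F^{\pm1}$ locally bounded, such that $F\sim F_\infty u^N$ at infinity with $F_\infty\neq0$, and $F_+F_-W=1$ on~$\Sigma$. The function $F^2$ is conjugated when $u$ and $a$ are. Furthermore:
\begin{enumerate}
\item[(i)] For some $\alpha>0$, outside $U\cup U^*$,
\[
|F^2W|\le\exp(-\alpha Ne^{\Re u-b})\ \text{ on }\Gamma\setminus\Sigma,\qquad
|F_+^2W|^{-1}\le e^{-\alpha N}\ \text{ on }\Sigma\cup L.
\]
\item[(ii)] In $U\setminus\Sigma$ we have $F^2W=e^{\lambda\varphi(u-b)+\theta(u)}$, with $\varphi$ continued analytically across $L$ into~$\Omega$. Here $\theta$ is analytic and $\O(1)$, and $\theta_++\theta_-=0$ on~$\Sigma\cap U$.
\item[(iii)] We have $|F(0)|^{-2}=\varepsilon_NN^{1-\Re a}e^{\O(\log^2b)}$. The first derivative of $\log F$ at $0$ is asymptotic to $-N/b$, and each higher derivative is $\O(N/b)$.
\end{enumerate}
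\end{lemma}

\begin{proof}
We take $F=i^NGD$, where $G$ carries the exponential growth and $D$ is a correction. Formulas are written for the upper half-plane; those for the lower one follow by reflection.

\emph{The main factor.} Let $R_t(u)$ be the branch of $\sqrt{(u-t)^2+c^2}$ that is analytic off $\Sigma_t$ and asymptotic to~$u$. The function $\rho_t=(u-t+R_t)/c$ has no zeros. Set
\[
G(u)=\exp\left(\frac1\kappa\int_{u_0}^be^t\log\rho_t(u)\,dt\right),
\]
with the logarithm real on $(u_0,\infty)$. The logarithm jumps by $2\pi i$ across $(-\infty,u_0)$, but $\kappa^{-1}\int_{u_0}^be^t\,dt=N$. Hence $G$ is analytic off~$\Sigma$, and $G\sim(2u/c)^N$.

We have $\log\rho_t=i\pi/2+A(u-t)$ outside $\Omega_t$, and $\log\rho_t=i\pi/2-A(u-t)$ inside. Substituting $w=u-t$, we obtain, for $\Re u>u_0$ and $u$ outside~$\Omega$,
\begin{equation}\label{G2W}
G^2W=(-1)^Ne^{\lambda\varphi(u-b)}V(u),\qquad V(u):=W(u)e^{-\lambda_0\varphi(u-u_0)}.
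\end{equation}
Put $V=W$ on the vertical side of~$\Gamma$. Then $V$ is continuous and nonzero on~$\Gamma$, and does not depend on~$N$. On~$\Sigma$, the same expressions for $\log\rho_t$ give
\begin{equation}\label{Gpm}
G_+G_-W=(-1)^NV,\qquad
\frac{G_+}{G_-}=\exp\left(\frac2\kappa\int_{\Re u}^be^tA(u-t)\,dt\right).
\end{equation}
By~\eqref{phiinf}, the factor $\exp(i\pi e^u)$ of $W$ cancels in~$V$. With $\nu=l-2\lambda_0$,
\begin{equation}\label{Vsize}
V(u)=\frac{u^\nu e^{(1-a)u+\O(1)}}{1-\exp(2\pi ie^u)}
\qquad(\Re u\ge u_0+1,\ 0\le\Im u\le\tfrac\pi2),
\end{equation}
where the $\O(1)$ is analytic. Hence a continuous logarithm of $V$ on $\Gamma$ has the form
\[
\log V=(1-a)u+\nu\log b+q(u),
\]
where $q(u)-\nu\log(u/b)$ is a fixed bounded Lipschitz function. Thus $q$ is uniformly Lipschitz on $\Gamma$ and satisfies $q(u)=\O(\log(2+|u-b|))$. It extends analytically to $U$, where it is $\O(1)$.

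\emph{The correction.} With $R=R_b$, define
\[
Q(u)=\frac{R(u)}{2\pi i}\int_\Sigma\frac{q(w)\,dw}{R_+(w)(w-u)},\qquad
\log D=-\frac{(1-a)(u-R)+\nu\log b}2-Q .
\]
Plemelj's formula gives $Q_++Q_-=q$, so $D_+D_-V=1$ and $F_+F_-W=1$. Also $D(\infty)$ is finite and nonzero. Reflection changes $\log V$ only by conjugation and a multiple of $2\pi i$, which gives the stated symmetry of~$F^2$.

To bound $Q$, let $u'$ be a point of $\Sigma$ nearest to~$u$. When $q$ is replaced by~$1$, the expression for $Q$ equals~$\frac12$. Therefore
\[
Q(u)=\frac{q(u')}2+\frac{R(u)}{2\pi i}\int_\Sigma\frac{q(w)-q(u')}{w-u}\,\frac{dw}{R_+(w)} .
\]
The difference quotient is bounded, because $|w-u'|\le2|w-u|$. This gives $Q=\O(b\log b)$ near~$\Sigma$, hence everywhere by the maximum principle. If $|u-b|\le2$, the quotient is $\O(\log(2+|w-b|)/(1+|w-b|))$, so $Q(u)=\O(1)$. For $|u|\le\frac14$, the definition of $Q$ gives directly $Q(u)=\O(\log^2b)$.

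\emph{Conclusion.} By~\eqref{G2W}, $F^2W=e^{\lambda\varphi(u-b)}D^2V$. On $U$ and on the upper ray, $D^2V=e^\theta$ with $\theta=(1-a)R+q-2Q$. This proves~(ii). On the ray, $\theta=\O(|u-b|+b^2)$, so~\eqref{right} gives the first bound in~(i). On $L$, the function $1/(D^2V)$ is bounded by~\eqref{Vsize}, and we use~\eqref{down}. On $\Sigma$ we have $F_+^2W=F_+/F_-$. With $s=b-\Re u$, formulas~\eqref{reA} and~\eqref{Gpm} give
\[
\log|F_+/F_-|\ge2\lambda\int_0^se^{-t}\arsinh\frac{s-t}c\,dt-\O(b^2).
\]
The integral is positive and increases with $s$, which completes~(i).

Finally, for $|u|\le\frac14$,
\[
G(u)=(-1)^N\exp\int_{\lambda_0}^{\lambda}\arsinh\frac{\log\kappa x-u}c\,dx,
\qquad
\log D(u)=-\frac{(1-a)b}2+\O(\log^2b),
\]
since $R=-b+\O(1)$ there. Statement~(iii) follows, on differentiating under the integral sign for $\log G$ and using Cauchy's estimates for~$\log D$.
\end{proof}

\section{Steepest-descent analysis}\label{sd-sec}

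We now solve~\eqref{RH}. Make the invertible substitution
\[
T=F_\infty^{\sigma}\,Y\,F^{-\sigma}\ \text{ outside }\Omega,\qquad
T=F_\infty^{\sigma}\,Y\mat10{1/W}1F^{-\sigma}\ \text{ in }\Omega .
\]
It introduces no poles, as $1/W$ is analytic in~$\Omega$. We use the factorization
\[
\mat1W01=\mat10{1/W}1\mat0W{-1/W}0\mat10{1/W}1 .
\]
It shows that \eqref{RH} is equivalent to $T(\infty)=I$ together with the following values of $T_-^{-1}T_+$ on $\Gamma\setminus\Sigma$, on $L$ and on $\Sigma$ respectively:
\begin{equation}\label{Tjumps}
\mat1{F^2W}01,\qquad
\mat10{(F^2W)^{-1}}1,\qquad
\mathsf J\mat10{(F_+^2W)^{-1}}1,
\end{equation}
where $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\smallskip
\emph{Away from the saddle points.} By Lemma~\ref{Flem}(i), only the jump $\mathsf J$ survives as $N\to\infty$. It is realized by
\[
M=\mat{\cosh\tau}{-i\sinh\tau}{i\sinh\tau}{\cosh\tau},\qquad
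\tau=\frac14\log\frac{u-\beta}{u-\bar\beta},
\]
where $\tau$ is analytic off $\Sigma$ and vanishes at infinity. Indeed, $\tau_+=\tau_-+i\pi/2$ gives $M_+=M_-\mathsf J$. The matrices $M^{\pm1}$ are uniformly bounded outside $U\cup U^*$.

\smallskip
\emph{Near the saddle points.} We use the Airy construction of~\cite{DKMVZ}, here with three rays. By~\eqref{philoc}, the equation $\lambda\varphi(u-b)=-\frac43\xi^{3/2}$ defines a conformal coordinate on~$U$:
\[
\xi=(2\lambda^2/c)^{1/3}e^{-i\pi/6}(u-\beta)\bigl(1+\O(u-\beta)\bigr).
\]
Powers of $\xi$ are cut along~$\Sigma$. With $\omega=e^{2\pi i/3}$, let
\[
y_j(\xi)=\omega^j\Ai(\omega^j\xi),\qquad v_j=\sqrt{2\pi}\,(y_j,-iy_j')^{\mathsf T},
\]
so that $v_0+v_1+v_2=0$. Define a matrix $\Psi$ by its columns:
\[
\Psi=\begin{cases}
(v_0,-v_2)&\text{above }\Gamma,\quad -\frac\pi6<\arg\xi<\frac{5\pi}6,\\
(v_0,v_1)&\text{below $\Gamma$ and right of }L,\quad -\frac{2\pi}3<\arg\xi<-\frac\pi6,\\
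(-v_2,v_1)&\text{in }\Omega,\quad -\frac{7\pi}6<\arg\xi<-\frac{2\pi}3.
\end{cases}
\]
We take $U$ so small that the indicated ranges of $\arg\xi$ are accurate to within $\pi/12$. The relation among the $v_j$ shows that $\Psi$ has the jumps~\eqref{Tjumps} with $F^2W$ replaced by~$1$.

The expansions of $\Ai$ and $\Ai'$ hold in closed subsectors of $|\arg|<\pi$ \cite[9.7.5--6]{DLMF}. They apply to every column above and give, in all three regions,
\begin{equation}\label{airy}
\Psi=\xi^{-\sigma/4}\,C\,\bigl(I+\O(\xi^{-3/2})\bigr)e^{-\frac23\xi^{3/2}\sigma},
\qquad C=\frac1{\sqrt2}\mat1ii1 .
\end{equation}
With $\theta$ as in Lemma~\ref{Flem}(ii), set
\[
P=\bigl(Me^{\theta\sigma/2}C^{-1}\xi^{\sigma/4}\bigr)\,\Psi\,e^{(\frac23\xi^{3/2}-\frac12\theta)\sigma}.
\]
Both $Me^{\theta\sigma/2}$ and $\xi^{-\sigma/4}C$ have the jump $\mathsf J$ on~$\Sigma$. The factor in parentheses therefore has no jump. It is $\O(|u-\beta|^{-1/2})$ at~$\beta$, hence analytic in~$U$. Consequently $P$ is bounded and has exactly the jumps~\eqref{Tjumps} in~$U$. Since $\theta=\O(1)$, formula~\eqref{airy} gives
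\[
PM^{-1}=I+\O(1/N)\quad\text{on }\partial U .
\]
In $U^*$ we take $P(u;a)=\overline{P(\bar u;\bar a)}$. It has the same properties, because $M$ and the jumps~\eqref{Tjumps} share this symmetry.

\smallskip
\emph{The error term.} Write $T=ZP$ in the two discs and $T=ZM$ elsewhere. The jump $J_Z$ required of $Z$ is $I+\O(1/N)$ on the two circles. It is exponentially close to $I$ on the rest of $\Gamma\cup L$ outside the discs, with rapid decay along the rays, and there is no other jump. Thus $J_Z-I$ has norm $\O(1/N)$ in $L^1\cap L^\infty$.

We use the standard small-norm theorem (\cite[Ch.~7]{De}, \cite[\S7]{DKMVZ}): \emph{if the Cauchy operators of a contour are bounded on $L^2$, and $J_Z-I$ has norm $\epsilon$ in $L^1\cap L^\infty$ with $\epsilon$ small in terms of that bound, then the problem $Z_+=Z_-J_Z$, $Z(\infty)=I$ has a solution
\[
Z(u)=I+\frac1{2\pi i}\int\frac{\varrho(w)\,dw}{w-u},\qquad\|\varrho\|_{L^1\cap L^2}=\O(\epsilon).
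\]}
Our contour lies on four lines and two circles, so its Cauchy operators are bounded uniformly in~$N$. Hence $Z$ exists for large~$N$. Its expansion at infinity is uniform in direction, since the jump on the rays is analytic and rapidly decreasing in a strip about them.

Reversing the substitutions, we obtain a solution of~\eqref{RH}. Outside $\Omega\cup U\cup U^*$ it is
\begin{equation}\label{Yfinal}
Y=F_\infty^{-\sigma}\,Z\,M\,F^{\sigma}.
\end{equation}
Here $Z=I+\O(1/N)$ for $|u|\le\frac14$, and the coefficient of $1/u$ in $Z$ at infinity is $\O(1/N)$.

\section{Convergence of the quotients}\label{conv-sec}

Lemma~\ref{fik} now applies, so $H_N\ne0$. At infinity, $M_{21}=-M_{12}\sim c/(2u)$. By~\eqref{Yfinal},
\begin{equation}\label{Hratio}
H_{N+1}H_{N-1}/H_N^2=-c^2/4+\O(1/N).
\end{equation}

Near the origin, \eqref{kernel} and~\eqref{Yfinal} give
\begin{equation}\label{Kfac}
K(u,v)=F(u)F(v)\,k(u,v),
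\end{equation}
where each Taylor coefficient of $k$ differs by $\O(1/N)$ from that of
\[
k_0(u,v)=\frac{M_{11}(u)M_{21}(v)-M_{21}(u)M_{11}(v)}{v-u}.
\]
Put $r=1/\rho_b$. Then $u-b=\frac c2(1/r-r)$ and $M_{21}=rM_{11}$, whence
\begin{equation}\label{k0}
k_0(u,v)=-\frac2c\,\frac{M_{21}(u)M_{21}(v)}{1+r(u)r(v)} .
\end{equation}
At the origin, $|r|\asymp|M_{21}|\asymp b^{-1}$ and $|r'|\asymp b^{-2}$. In particular $|K(0,0)|\asymp b^{-2}|F(0)|^2$.

We return to $\eta$ by means of~\eqref{mom}. For $l\ge1$ we have $\Delta_N^{(l)}=(-1)^{lN}H_N$. For $l=0$, the term $\delta_{k,0}$ alters only the corner entry, so
\[
\Delta_N^{(0)}=H_N+\Delta_{N-1}^{(2)},\qquad
S_N-1=\frac{H_N}{\Delta_{N-1}^{(2)}}=\frac1{K(0,0)} .
\]
Lemma~\ref{Flem}(iii) then yields~\eqref{rate}. Writing $\Delta^{(0)}_N=S_N\Delta^{(2)}_{N-1}$ transfers~\eqref{Hratio} to $\Delta_N^{(0)}$. This proves our main result.

\begin{theorem}\label{main}
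Fix $l\ge0$ and a compact set in~$\C$. For all large $N$, the function $\Delta_N^{(l)}$ has no zero in that set, and uniformly there
\[
\frac{\Delta_{N+1}^{(l)}(a)\,\Delta_{N-1}^{(l)}(a)}{\Delta_N^{(l)}(a)^2}=-\frac{c^2}4+\O\Bigl(\frac1N\Bigr),
\qquad
|S_N(a)-1|=\varepsilon_NN^{1-\Re a}e^{\O((\log\log N)^2)} .
\]
In particular, $S_N(a)\to1$ for every $a\in\C$.
\end{theorem}

\section{Minors and antidiagonals}\label{minor-sec}

The companion conjectures concern modifications of $\mathbf H_N$ of bounded rank. They reduce to the following two-sided estimate.

\begin{lemma}\label{minors}
Let $\mathcal I,\mathcal J$ be fixed sets of $p$ nonnegative integers. For large $N$, the minor of $\mathbf H_N^{-1}$ with rows $\mathcal I$ and columns $\mathcal J$ has modulus $\varepsilon_N^{-p}e^{\O(\log N)}$.
\end{lemma}

\begin{proof}
First consider the leading $p\times p$ minor of the Taylor coefficients of~\eqref{k0}. For $1/(1+xy)$, expanded at $x=y=r(0)$, the confluent Cauchy determinant gives $\pm(1+r(0)^2)^{-p^2}$. The substitution $x=r(u)$, $y=r(v)$ multiplies this by $r'(0)^{p(p-1)}$. The remaining factors contribute $(-2/c)^pM_{21}(0)^{2p}$. The minor is therefore of exact order $b^{-2p^2}$. The same holds for~$k$, since an error $\O(1/N)$ is negligible against powers of~$b$. Every fixed minor of $k$ is $\O(1)$.

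Let $X=(\log F)'(0)\sim-N/b$. By Lemma~\ref{Flem}(iii), the $j$th Taylor coefficient of $F$ is $F(0)X^j(1+o(1))/j!$. Consider the triangular matrix of multiplication by~$F$. Its minor with rows $\mathcal I$ and columns $\mathcal I'$ is
\[
F(0)^pX^{\sum\mathcal I-\sum\mathcal I'}
\Bigl(\det\Bigl(\frac1{(i-i')!}\Bigr)_{i\in\mathcal I,\,i'\in\mathcal I'}+o(1)\Bigr),
\]
where $1/j!=0$ for $j<0$. For $\mathcal I'=\{0,\dots,p-1\}$, the determinant shown is a Vandermonde determinant divided by $\prod_{i\in\mathcal I}i!$, so it is nonzero.

Apply the Cauchy--Binet formula to~\eqref{Kfac}. It gives a sum of boundedly many terms, indexed by pairs $\mathcal I',\mathcal J'$. The term with $\mathcal I'=\mathcal J'=\{0,\dots,p-1\}$ has modulus $|F(0)|^{2p}e^{\O(\log N)}$. Every other term is smaller by a factor $\O(b^{2p^2}/|X|)=o(1)$. Lemma~\ref{Flem}(iii) completes the proof.
\end{proof}

The next statement is Conjecture~8.3 of~\cite{Ma25}, again with no exceptional points. We read its denominator as the cofactor of the corner entry, as is required for it to extend Conjecture~6.1.

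\begin{theorem}\label{missing}
Let $0=f_0<f_1<\cdots$ and $0=d_0<d_1<\cdots$ be integer sequences, each omitting only finitely many positive integers. For every $a\in\C$,
\[
\frac{\det\bigl(\eta^{(f_j+d_k)}(a)\bigr)_{0\le j,k<N}}
{\det\bigl(\eta^{(f_j+d_k)}(a)\bigr)_{1\le j,k<N}}
=1+\O\bigl(\varepsilon_NN^{\O(1)}\bigr).
\]
\end{theorem}

\begin{proof}
By~\eqref{mom}, the quotient minus~1 equals the same quotient formed with the entries $\mu_{f_j+d_k}$. Let the two sequences omit $p'$ and $p$ integers respectively. By symmetry we may assume $p'\le p$. Take $l=p'-p$.

For large $N$, the new numerator is the minor of $\mathbf H_{N+p}$ with rows $f_j-l$ and columns~$d_k$. It omits fixed sets of $p$ rows and $p$ columns. The denominator omits one more fixed row and column. By Jacobi's identity for complementary minors, their quotient is, up to sign, a fixed minor of $\mathbf H_{N+p}^{-1}$ of order $p$ divided by one of order $p+1$. Now apply Lemma~\ref{minors}, noting that $\varepsilon_{N+p}=\varepsilon_N(\log N)^{\O(1)}$.
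\end{proof}

Finally, fix $l\ge1$ and $m\ge0$. Let $E_N(y)=\sum_nE_{N,n}y^n$ be the polynomial obtained from $\Delta_N^{(l)}(a)$ on replacing every entry with $j+k=m$ by~$y$.

\begin{theorem}\label{anti}
For every $a\in\C$ and large $N$, the polynomial $E_N$ has degree $m+1$, and all its roots lie within $\varepsilon_NN^{\O(1)}$ of $\eta^{(l+m)}(a)$. If $\eta^{(l+m)}(a)\ne0$, then
\[
\frac{n-m-2}n\cdot\frac{E_{N,n-1}}{E_{N,n}}\longrightarrow\eta^{(l+m)}(a)\qquad(1\le n\le m+1).
\]
\end{theorem}

The derivatives of $\eta$ have countably many zeros in all, so this proves Conjectures~7.1 and~7.2 of~\cite{Ma25}.

\begin{proof}
Put $t=(-1)^{l+m}(y-\eta^{(l+m)}(a))$. Let $\mathsf K$ be the leading block of $\mathbf H_N^{-1}$ of order $m+1$, and let $\mathsf E$ be the antidiagonal permutation matrix of that order. Then
\[
E_N(y)=\pm H_N\det(I+t\,\mathsf E\mathsf K).
\]
By Lemma~\ref{minors} and Cramer's rule, $\mathsf K$ is invertible and its inverse has entries $\O(\varepsilon_NN^{\O(1)})$. The roots $t$ are the eigenvalues of $-\mathsf K^{-1}\mathsf E$, which proves the first assertion. It follows that $E_N/E_{N,m+1}$ tends to $(y-\eta^{(l+m)}(a))^{m+1}$. Comparing coefficients gives the second.
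\end{proof}

\section{Perspective}\label{concl-sec}

Two properties of the kernel $1/\sin\pi x$ were essential. Its exponential decay off the real axis produces the conjugate saddle points. Its reciprocal is entire, which lets a single substitution absorb all the terms of the Dirichlet series with $2\le n\le\kappa N$. The kernel $\cot\pi x$ of $\zeta(s)$ has neither property, and we do not settle the question, raised at the end of~\cite{Ma25}, of what happens for $\zeta$ itself. Nor do we treat Matiyasevich's determinants at $N$ distinct points.

The two remaining conjectures of~\cite{Ma25}, numbered 8.1 and~8.2, insert factorial weights. As printed, the weights multiply whole columns and turn $S_N$ into $S_N/(N-1)!$ and $(N-1)!\,S_N$. By Theorem~\ref{main} these do not tend to~1. The numerical support reported there suggests that another normalization is intended, and we make no claim about it.

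\end{document}
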